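\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Zet}{\mathbb{Z}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\HTN}{\mathrm{HTN}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}

\title{The Decidability Border of\\ Hierarchical Task Network Planning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which restrictions on the task hierarchy make plan existence decidable in hierarchical task network planning. If a hierarchy contains one of two patterns, called conflicts, then plan existence is undecidable for the problems that refine it. For all hierarchies without conflicts it is decidable, by a single algorithm. Conflicts can be detected in polynomial time. There is therefore a largest decidable fragment closed under refinement. It strictly contains the totally ordered, tail-recursive, one-hole-digging, initial and final fragments. In particular, plan existence is decidable whenever the compound subtasks of each method are totally ordered, whatever the position of the primitive ones.
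\end{abstract}

\section{Introduction}

The search for decidable fragments of hierarchical task network (HTN) planning is as old as the proof, given by Erol, Hendler and Nau three decades ago~\cite{EHN}, that the general problem is undecidable. In this formalism, methods rewrite compound tasks into partially ordered sets of subtasks. A plan is an executable ordering of the actions that remain at the end. Two unordered recursive tasks can behave like two context-free grammars synchronised through the state of the world, so a decidable fragment has to limit how recursion and partial order interact.

Several such limits are known. Plan existence is decidable when all methods are totally ordered, when there is no recursion, and for regular problems~\cite{EHN}; for tail-recursive problems~\cite{ASKN,ABA}; when every network has at most one compound task (\emph{one-hole-digging} problems); and when compound tasks are always minimal, or always maximal (\emph{initial} and \emph{final} problems). The last three fragments were found by Dekker and Behnke~\cite{DB}, who proved them Ackermann-complete. Tang and Bercher~\cite{TB} set out to map the border between decidable and undecidable restrictions. They showed that relaxations which are harmless one at a time can give undecidability when combined. Decidability can also be obtained by changing the notion of a solution, for instance by allowing task insertion~\cite{GB} or by considering only context-bounded plans~\cite{CB}. For the standard notion, as far as we know, the border has been located only one fragment at a time.

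In this paper we locate all of it. The restrictions on hierarchies listed above ignore what the actions do, and they survive when a task is split into several variants. We say that they are closed under \emph{refinement}. We show that a class of hierarchies closed under refinement has decidable plan existence if and only if none of its members has a \emph{conflict} (Theorem~\ref{thm:main}). There are two kinds of conflict. The first generalises the two unordered grammars of~\cite{EHN}. The second arises inside a single recursion, when it can open arbitrarily many overlapping scopes. Among the newly decidable problems are those in which the compound subtasks of each method are totally ordered. This class and the initial and final ones are the only maximal decidable classes defined by the shapes of methods (Corollary~\ref{cor:shapes}).

The algorithm is a reduction to reachability in a model of vector addition. Reachability is decidable for vector addition systems (VAS)~\cite{Mayr,Kos,Ler}, for VAS with nested zero tests~\cite{Rei}, for pushdown VAS~\cite{GKM} and for branching VAS~\cite{BLS}. Our reduction uses features of all these models at once. It also combines the counters of sibling subtrees, as the extended branching systems of~\cite{JSD} do, and these are not covered by~\cite{BLS}. We therefore include a proof of the decidability result that we need. It follows Leroux's method of semilinear invariants~\cite{Ler}, in the forward form developed by Bizi\`ere, Leroux and Sutre~\cite{BLS,BLS2}.

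\section{Preliminaries}

We use the formalism of~\cite{GB}, with a goal condition. A \emph{network} is a nonempty finite strict partial order whose elements, called \emph{occurrences}, are labelled with actions or compound tasks. We write $t\parallel t'$ if $t$ and $t'$ are distinct and incomparable. A \emph{hierarchy} consists of finitely many actions and compound tasks, an initial compound task, and finitely many \emph{methods} $X\to N$, where $X$ is a compound task and $N$ a network. An empty method is modelled by a do-nothing action.

A decomposition step replaces an occurrence of $X$ by a copy of $N$, for some method $X\to N$. The new occurrences inherit the order relations of the old one. We write $X\Rightarrow^*N$ if $N$ is obtained from $X$ by such steps, and we say that $X$ \emph{reaches} the labels of $N$. The language $L(X)$ consists of the linear extensions of those decompositions of $X$ that contain only actions. We always discard tasks with empty language, the methods that mention them, and tasks not reached from the initial one.

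A \emph{planning problem} is a hierarchy together with propositional STRIPS preconditions and effects for the actions, an initial state and a goal. A \emph{plan} is a word in the language of the initial task that is executable and achieves the goal. Thus plan existence asks whether this language meets a given regular set.

\begin{definition}[Refinement]
A hierarchy $H'$ \emph{refines} $H$ if the compound tasks of $H'$ can be mapped to those of $H$ so that the initial task is preserved and every method of $H'$ becomes a method of $H$, up to the names of actions. By $\HTN(H)$ we denote plan existence for the problems whose hierarchy refines $H$.
\end{definition}

Any regular constraint can be imposed within a refinement. We take one fact for each state of a finite automaton and one action for each transition, and we duplicate methods accordingly.

The next definition describes what recursion can do. Intuitively, a wide task produces arbitrarily many unordered actions. A heavy task can behave like a stack, or like a counter that is tested arbitrarily often.

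\begin{definition}[Wide and heavy tasks]
A \emph{loop} of $X$ is a decomposition $X\Rightarrow^+N$ with a marked occurrence $x$ of $X$ in $N$. A task is \emph{wide} if it reaches a task with a loop in which $t\parallel x$ for some $t$. A \emph{bracket} in a loop is a chain $a<w<b$ such that $a,b\neq x$ and either $w=x$ or the label of $w$ is wide. A task is \emph{heavy} if it reaches a task with a loop that has a bracket.
\end{definition}

Tasks that are not wide are \emph{narrow}, and tasks that are not heavy are \emph{light}. Actions are narrow and light. We apply these words to occurrences as well.

\begin{definition}[Conflict]
A \emph{conflict} in a hierarchy is either
\begin{itemize}
\item[(C1)] a method with two incomparable heavy occurrences, or
\item[(C2)] a loop with a bracket $a<w<b$ such that $w\parallel x$, and moreover $a\parallel x$ or $b\parallel x$.
\end{itemize}
\end{definition}

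\begin{example}\label{ex}
Write $;$ and $\parallel$ for sequential and parallel composition, and let $a,b,c$ be actions. The hierarchy
\[
X\to c,\qquad X\to X;X,\qquad X\to a;(X\parallel W);b,\qquad W\to c,\qquad W\to W\parallel c
\]
has no conflict. It belongs to none of the known structural fragments listed in the introduction. A conflict (C2) appears if the third method is changed to $X\to X\parallel(a;W;b)$, and also if the last one is changed to $W\to c;(W\parallel c)$.
\end{example}

\begin{lemma}\label{lem:check}
Conflicts can be detected in polynomial time. Every refinement of a conflict-free hierarchy is conflict-free.
\end{lemma}
\begin{proof}
Each definition asks for a decomposition with at most four designated occurrences that have prescribed labels and prescribed order relations. The relation between two occurrences is decided by the method in which their ancestors separate. So it suffices to compute, as a least fixed point, which subsets of the designated occurrences can be produced from which task. A method can distribute them among its occurrences in polynomially many ways. For the second statement, a refinement map sends loops to loops, hence wide tasks to wide tasks, heavy tasks to heavy tasks and conflicts to conflicts.
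\end{proof}

We write $L\shuffle L'$ for the shuffle of two languages, and $L^{\shuffle}$ for the set of shuffles of finitely many words of $L$.

\section{Hierarchies with conflicts}

We begin with the negative side. For a finite set $\Theta$ of quadruples of natural numbers, the \emph{block language} of $\Theta$ is
\[
\{\theta\,u^{\alpha k+\beta}v^{\gamma k+\delta}\,\#\ \mid\ \theta=(\alpha,\beta,\gamma,\delta)\in\Theta,\ k\in\Nat\}^*.
\]
Each block encodes a pair of numbers. The \emph{format} of this language is the regular set $(\Theta u^*v^*\#)^*$.

\begin{lemma}\label{lem:source}
Let $L_1,L_2$ be languages over disjoint alphabets, each either a linear context-free language or a block language, and let $K$ be regular. For each choice of the two kinds, emptiness of $(L_1\shuffle L_2)\cap K$ is undecidable.
\end{lemma}
\begin{proof}
By choosing $K$ we can require that the two words are accepted by any given one-way two-tape automaton. For two linear languages we test equality, and the claim follows from Post's correspondence problem.

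Write $n\leadsto n'$ if $(n,n')$ is encoded by a block. Represent a configuration $(i,x,y)$ of a two-counter machine with states $0,\dots,m-1$ by $i+m2^x3^y$. Each instruction is then described by finitely many quadruples, so it is undecidable whether $n_0\leadsto^*n_f$. After adding $(1,0,1,0)$, we may ask for a sequence $n_0\leadsto\dots\leadsto n_{2l+1}=n_f$.

For two block languages, the first word lists $(n_0,n_1),\dots,(n_{2l},n_{2l+1})$ and the second lists $(n_1,n_2),\dots,(n_{2l-1},n_{2l})$. The automaton checks $n_0$, $n_f$ and the agreement of the lists.

For one language of each kind, the block word consists of the first list followed by $(n_{2l},n_{2l-1}),\dots,(n_2,n_1)$, written with inverted quadruples. The linear language is $\{z\$z^{\mathrm{rev}}\}$. The automaton compares $z$ with $n_1,\dots,n_{2l}$ in the first part of the block word, and $z^{\mathrm{rev}}$ with the second part.
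\end{proof}

Any decomposition $X\Rightarrow^+N$ in $H$ can be used as a single rule in a refinement. We take a fresh copy of each task decomposed on the way and give it only the method that was used. An occurrence in $N$ may be labelled with any copy of its task. It may also be made \emph{silent}, by fixing a complete decomposition into do-nothing actions, or turned into a \emph{letter}, by making just one of these actions visible. Below, occurrences that are not mentioned are silent. A linear extension of the visible actions always extends to the whole network, so we ignore silent actions.

\begin{lemma}\label{lem:heavy}
For every heavy task one of the following holds. Either its copies generate all linear languages, or for every block language some copy generates a language whose intersection with the format is that block language.
\end{lemma}
\begin{proof}
We may assume that the task itself has a loop with a bracket $a<w<b$. If $w=x$, then the loop implements any production $A\to a'A'b'$, where $a',b'$ are letters or empty, and a silent decomposition implements $A\to\varepsilon$. This gives all linear languages. So assume that $x$ does not have both a predecessor and a successor. By symmetry, let it have no successor.

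A loop with an occurrence incomparable with its mark emits pairwise incomparable letters when iterated. Indexing copies by the states of an automaton, we see that a wide task can generate all permutations of the words of a regular language. For each $\theta$ use the given loop with $a$ turned into $\theta$, with $b$ turned into $\#$, and with $w$ generating the permutations of $u^\beta v^\delta(u^\alpha v^\gamma)^*$. Call one use of the loop a \emph{round}, and allow the recursion to end silently.

The rounds can be executed one after another, so all block words are generated. Conversely, in a word of the right format, opening and closing letters alternate. Each round opens before it closes, so by induction the $i$-th closing letter belongs to the round of the $i$-th opening letter. The letters between them are exactly those of this round.
\end{proof}

\begin{theorem}\label{thm:undec}
If $H$ has a conflict, then $\HTN(H)$ is undecidable.
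\end{theorem}
\begin{proof}
For (C1), apply Lemma~\ref{lem:heavy} to the two incomparable occurrences, add the formats to the regular constraint, and use Lemma~\ref{lem:source}.

For (C2), assume by symmetry that $b\parallel x$. Define rounds as above, in two colours with disjoint alphabets. If the projection to each colour has the right format, then both projections are block words, as before. Conversely, take any shuffle of two block words, and let the $i$-th round produce the block that is opened $i$-th. Since $w\parallel x$ and $b\parallel x$, the only possible constraint between letters of different rounds is that the opening letter of a round precedes the later rounds. This constraint is met. So we obtain the shuffle of two block languages, and Lemma~\ref{lem:source} applies again.
\end{proof}

\section{Reachability in stratified systems is decidable}\label{sec:systems}

This section provides the counter model to which conflict-free hierarchies will be reduced. The proof has two parts. We first show that the derivable configurations grow in directions that form polyhedral cones. We then use these cones to build a semilinear invariant.

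We use the lemmas of Dickson and Gordan, Kruskal's tree theorem, and the effective equivalence of Presburger and semilinear sets~\cite{GS}. A \emph{monoid} is a submonoid of $\Zet^d$. For a set $P$, we write $\overline P$ for the closed convex cone that it generates. A cone is \emph{polyhedral} if it is generated by finitely many rational vectors. The relative interior $\ri$ commutes with linear images, and also with intersections and linear preimages when the relative interiors involved meet~\cite[\S6]{Roc}. If $P$ is a monoid, then every rational point of $\ri\overline P$ has a positive multiple in $P$. A vector is \emph{positive} if all its coordinates are.

\subsection{Systems and derivations}

\begin{definition}[Stratified system]
A \emph{stratified system} has finitely many states $q$, each with a dimension $d_q$. Its \emph{configurations} are the pairs $q(x)$ with $x\in\Nat^{d_q}$. It has finitely many rules $\rho\colon q_1,\dots,q_r\to q$ with $r\ge0$. Each rule comes with a linear set $b_\rho+M_\rho$ of \emph{instances} $(x_1,\dots,x_r,y)$, which are tuples of vectors of natural numbers. An instance produces the result $q(y)$ from the arguments $q_i(x_i)$.

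A \emph{component} is a strongly connected component of the graph with edges $q_i\to q$. Argument $i$ is \emph{recursive} if $q_i$ is in the component of $q$. We require that all states of a component have the same dimension, and that instances are closed under \emph{shifts}: adding the same $e\in\Nat^{d_q}$ to one recursive argument and to the result gives an instance.
\end{definition}

Nothing is required of nonrecursive arguments; they may, for example, be tested for zero. Any Presburger set of instances that is closed under shifts can be split into finitely many rules.

A \emph{derivation} $D$ is a finite tree of matching instances, and $\val(D)$ is the result at its root. Let $R$ be the set of derivable configurations. There is a \emph{step} $y\to y'$ if some instance has $y$ as an argument, has all other arguments in $R$, and has result $y'$. Here $y$ need not be derivable. A path $y\to^*y'$ inside a component can be shifted to $y+e\to^*y'+e$. So it can be applied to any larger configuration in the state of $y$, with the same \emph{displacement} $y'-y$.

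We order derivations by homeomorphic embedding, as in~\cite{Jan,Ler,BLS2}. Put $D\le_0D'$ if the roots use the same rule $\rho$, the root instance of $D'$ minus that of $D$ lies in $M_\rho$, and each child of $D$ is $\le$ the corresponding child of $D'$. Put $D\le D'$ if $D\le_0T$ for a subtree $T$ of $D'$. Put $D\sqsubseteq D'$ if $D\le D'$, the root states agree and $\val(D)\le\val(D')$. All three are well-quasi-orders, and $\le_0$ implies $\sqsubseteq$. Let
\[
P_D=\{\val(D')-\val(D)\mid D\sqsubseteq D'\}.
\]

\begin{lemma}\label{lem:amalg}
If $D\le D'$ and the root states lie in one component, then $P_D\subseteq P_{D'}$. Consequently $P_D$ is a monoid.
\end{lemma}
\begin{proof}
We use induction on $D$. Let $D\sqsubseteq D''$ and $p=\val(D'')-\val(D)$. Take subtrees $T'$ of $D'$ and $T''$ of $D''$ with $D\le_0T',T''$. Let $z,z',z''$ be the root instances of $D,T',T''$. By induction, each child of $T'$ can be replaced by a $\sqsubseteq$-larger one whose value is increased by the corresponding part of $z''-z$. With root instance $z'+z''-z$ we obtain a derivation above $T'$, of value $\val(T')+\val(T'')-\val(D)$.

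On top of it put the path from $T''$ to the root of $D''$, shifted by $\val(T')-\val(D)$. The value is now $\val(T')+p$. Then put the path from $T'$ to the root of $D'$, shifted by $p$. The result is $\sqsupseteq D'$ and has value $\val(D')+p$. The second statement follows by transitivity of $\sqsubseteq$.
\end{proof}

\subsection{Tame states}

Intuitively, a state is tame if every sequence of its values has a subsequence that runs through the interior of a polyhedral cone of available directions.

\begin{definition}[Tame state]
A state $q$ is \emph{tame} if every infinite sequence of derivations with root state $q$ has a subsequence $D_1,D_2,\dots$ and a polyhedral cone $K$ such that, for all $i<j$, we have $\val(D_j)-\val(D_i)\in\ri K$ and every rational point of $\ri K$ has a positive multiple in $P_{D_i}$.
\end{definition}

\begin{lemma}\label{lem:poly}
If the root state of $D$ is tame, then $\overline{P_D}$ is polyhedral.
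\end{lemma}
\begin{proof}
Enumerate the sets $c+K$ with $c\in P_D$ and $K\subseteq\overline{P_D}$ polyhedral. If finitely many of them cover $P_D$, then their vectors $c$ and cones $K$ generate $\overline{P_D}$. Otherwise choose $p_n\in P_D$ outside the first $n$ sets, witnessed by $D_n\sqsupseteq D$. Pass to a subsequence with a cone $K$ as in the definition. Since $p_1+P_{D_1}\subseteq P_D$, we have $K\subseteq\overline{P_D}$. So $p_1+K$ is one of the enumerated sets and contains the whole subsequence, a contradiction.
\end{proof}

\begin{lemma}\label{lem:onerule}
If all argument states of the rules for $q$ are tame, then $q$ is tame.
\end{lemma}
\begin{proof}
Pass to a subsequence with a single root rule $\rho$. Write the root instances as $b_\rho+A\lambda_n$, where the columns of $A$ generate $M_\rho$. We may assume that each coordinate of $\lambda_n$ is constant or strictly increasing, and that the $i$-th children satisfy the definition of tameness with a cone $K_i$. Let $A_i$ and $A_0$ be the blocks of $A$ for argument $i$ and for the result.

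Let $K'$ consist of all $\lambda\ge0$ that vanish on the constant coordinates and satisfy $A_i\lambda\in K_i$ for all $i\geq 1$. The difference $\lambda_2-\lambda_1$ lies in all the relevant relative interiors. Hence $\ri K'$ consists of those $\lambda\in K'$ that are positive on the increasing coordinates and satisfy $A_i\lambda\in\ri K_i$. A suitable multiple of any rational such $\lambda$ can be added at the root, with the children enlarged accordingly. So $K=A_0K'$ is as required.
\end{proof}

The next proof is an induction on a dimension, in the manner of the classical decomposition of VAS~\cite{Mayr,Kos,LS}. It does not have to be effective.

\begin{proposition}\label{prop:tame}
Every state of a stratified system is tame.
\end{proposition}
\begin{proof}
Let $\Sigma$ be a component of dimension $d$ whose nonrecursive argument states are tame. It suffices to show that the states of $\Sigma$ are tame. Let $V$ be the vector space spanned by the differences of derivable configurations that have the same state in $\Sigma$. We use induction on the \emph{rank} $d+\dim V$, over all systems.

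Deleting rules that occur in no derivation may split $\Sigma$, but it does not increase ranks. So we assume that every rule is used. A \emph{walk} is a sequence of steps in $\Sigma$ whose states match, although their vectors need not. Any two states of $\Sigma$ are then joined by a walk. A walk can be applied to every configuration in its first state whose coordinates are large enough.

Twice we shall \emph{annotate} $\Sigma$. This means that we add finite information to its states, possibly move some coordinates into that information, and restrict the rules by Presburger conditions. We split these conditions into linear sets as conditions on the multiplicities of the generators of $M_\rho$, so that all new periods come from $M_\rho$. Forgetting the annotation then preserves $\le$ and can only enlarge $P_D$. If the given derivations can be annotated and all new components have smaller rank, the induction hypothesis, applied bottom-up, finishes the proof.

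We may assume that the given sequence satisfies $D_1\sqsubseteq D_2\sqsubseteq\cdots$, with values $q(y_n)$. We may also assume that the coordinates in a set $I$ strictly increase and the others are constant. Let $\TT$ be the set of subtrees of the $D_n$ with root state in $\Sigma$. Choose a finite $\BB\subseteq\TT$ such that every member of $\TT$ is $\le_0$-above a member of $\BB$. After dropping initial terms of the sequence, without changing $\TT$, we have $B\le D_n$ and so $P_B\subseteq P_{D_n}$ for all $B\in\BB$ and all $n$.

\medskip\noindent\emph{Step 1: bounded coordinates.}
Suppose there is $\beta$ such that, on every path of $\Sigma$-nodes going down from the root of any $D_n$, some coordinate stays at most $\beta$. Annotate each node with the set $J$ of coordinates that are at most $\beta$ all the way from the root to it, and move these coordinates into the state. The set $J$ is nonempty and shrinks from parent to child, so it is constant on new components. The rules remain closed under shifts outside $J$. The dimension drops and $\dim V$ does not grow, so we are done.

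From now on assume that there is no such $\beta$. This has two consequences.
\begin{itemize}
\item[(a)] Every $P_{D_n}$ contains a positive vector.
\item[(b)] There is a path $q(x)\to^*q(y_n)$, for some $n$, with $x(j)>y_n(j)$ for all $j\notin I$.
\end{itemize}
For (a), a coordinate that vanishes on all $P_B$ would be bounded on $\TT$. For (b) we argue as Rackoff does~\cite{Rac}. Let $U$ be the set of configurations of $\Sigma$ reachable from some $q(x)$ with $x(j)>y_1(j)$ for all $j\notin I$. It is upward closed and meets every state. Let $\beta$ bound the entries of its minimal elements. Some $D_n$ has a downward path $z_0=q(y_n),z_1,\dots,z_t$ on which every coordinate exceeds $\beta$ somewhere. Let $J_s$ be the set of coordinates that exceed $\beta$ in one of $z_0,\dots,z_s$, and let $J_{-1}=\emptyset$.

Suppose $z_s+e\in U$ for some $e\geq0$ supported on $J_s$, as is true for $s=t$. The coordinates in $J_s\setminus J_{s-1}$ already exceed $\beta$ in $z_s$, so $e$ can be chosen supported on $J_{s-1}$. If $s>0$, shifting the step $z_s\to z_{s-1}$ gives $z_{s-1}+e\in U$. By downward induction $z_0\in U$, which proves (b).

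\medskip\noindent\emph{Step 2: an outer cone.}
The \emph{effect} of a node is its result minus the sum of its recursive arguments. For $B\in\BB$ whose root has $r$ recursive arguments, introduce an auxiliary state with one rule. This rule is the root rule of $B$, with the recursive arguments regarded as part of the result. The root of $B$ and its nonrecursive children form a derivation $B^\circ$ of the auxiliary state. By Lemmas~\ref{lem:onerule} and~\ref{lem:poly}, $\overline{P_{B^\circ}}$ is polyhedral. Put
\[
H_B=\{y-x_1-\dots-x_r\mid(x_1,\dots,x_r,y)\in P_{B^\circ}\}.
\]
Call a step \emph{basic} if it leads from a recursive child of some $B\in\BB$ to the root of $B$. Let $G$ be the closed cone generated by all $H_B$ and by the displacements of closed walks of basic steps. It is polyhedral. We claim:
\begin{itemize}
\item[(c)] The displacement of a step inside a member of $\TT$, between $\Sigma$-nodes, is that of a basic step with the same states plus an element of $G$.
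\item[(d)] If $T\le T'$ are in $\TT$ and have the same root state, then $\val(T')-\val(T)\in G$.
\end{itemize}
First let $B\le_0T\le_0T'$. The increment from $T^\circ$ to $T'^\circ$ can be repeated any number of times, so it lies in $\overline{P_{B^\circ}}$. Hence the root effect of $T'$ minus that of $T$ lies in $G$.

Now use induction on the size of $T'$. The displacement of a step into the root of $T'$ is the root effect plus the values of the other recursive children. Comparing with some $B\le_0T'$ and using (d) for the children gives (c). For (d), take a subtree $T''$ of $T'$ with $T\le_0T''$. Then $\val(T'')-\val(T)\in G$ by the same comparison. The path from $T''$ to the root of $T'$ is a closed walk, and its displacement is in $G$ by (c).

\medskip\noindent\emph{Step 3: the outer cone is attained.}
Fix $n$ and let $C=\overline{P_{D_n}}\subseteq V$. Call a vector $g$ \emph{feasible} if there is $c>0$ such that $p+\epsilon g\in C$ whenever $p\in C$ is positive and $0\le\epsilon\le c\min_jp(j)$. By (a) and closedness, it is enough to check this for positive $p\in P_{D_n}$. For such $p$ and any $m$, the configuration $q(y_n+mp)$ has a derivation above $D_n$. In the following constructions $c$ is small, $m$ is large, and fixed walks are used to change states.
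\begin{itemize}
\item Let $g$ be the displacement of any closed walk. Starting from $q(y_n+mp)$, apply the walk $\lfloor\epsilon m\rfloor$ times and return to $q$. The value is $m(p+\epsilon g)+O(1)$.
\item Let $g\in H_B$ come from $(x_1,\dots,x_r,y)$ with $r\ge1$. Enlarge $B^\circ$ by $\lfloor r\epsilon m\rfloor$ times this increment. Lead $r$ copies of $q(y_n+mp)$ to the states of the recursive arguments. They dominate these arguments, so a shifted instance applies to them. After returning to $q$, the value is $rm(p+\epsilon g)+O(1)$.
\item If $g\in H_B$ and $r=0$, then $g\in P_B\subseteq P_{D_n}$.
\end{itemize}
The derivations constructed are $\sqsupseteq D_n$. Letting $m$ grow shows that all these vectors $g$ are feasible. In particular they lie in $V$, and $G\subseteq V$. By convexity, nonnegative combinations of feasible vectors are feasible. If $g$ is feasible and positive, then the whole ray from a positive $p\in C$ in direction $g$ stays in $C$, so $g\in C$. Therefore
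\begin{itemize}
\item[(e)] every positive point of $G$ lies in $\overline{P_{D_n}}$, for every $n$.
\end{itemize}

\medskip\noindent\emph{Step 4: sequences near the boundary.}
Describe $G$ within $V$ by finitely many inequalities $\ell\ge0$, where each $\ell$ is an integer linear form that does not vanish on $V$. By (d), each $\ell(y_n)$ is nondecreasing. Suppose that one of these sequences is bounded. Then $\ell$ is bounded on all $\Sigma$-nodes of the $D_n$. The lower bound follows from (d). The upper bound follows from (c), applied to the path to the root, since a walk of basic steps splits into a simple path and closed walks.

Annotate each node with the value $v$ of $\ell$. Impose on each rule the condition $\ell(\text{effect})=v-\sum_iv_i$, where the $v_i$ annotate the arguments from $\Sigma$. This condition is invariant under shifts, and it forces annotations to be correct. The space of every new component is contained in $V\cap\ker\ell$, so the rank drops and we are done.

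\medskip\noindent\emph{Step 5: sequences in the interior.}
In the remaining case, pass to a subsequence on which every $\ell$ strictly increases. Let $K$ consist of the nonnegative points of $G$ that vanish outside $I$. Then $\ri K$ consists of the points of $K$ that are positive on $I$ and interior to $G$ in $V$. It contains $y_j-y_i$ for $i<j$.

Fix $i$ and a rational $k\in\ri K$. Shifting the path in (b) on $I$, we obtain $q(y_i+u)\to^*q(y_i+w)$, where $u$ is positive and $w\ge0$ is supported on $I$. By Step~3, $w-u\in V$. For large $t$ with $tk$ integral, the vector $a=tk-(w-u)$ is interior to $G$ in $V$ and satisfies $a\ge u$. By (e) it lies in $\ri\overline{P_{D_i}}$, so $ma\in P_{D_i}$ for some $m\ge1$.

Apply the path $m$ times to $q(y_i+ma)$. This is possible because after $j<m$ applications the value is $y_i+(m-j)a+jtk\ge y_i+u$. We end at $q(y_i+mtk)$, so $mtk\in P_{D_i}$.
\end{proof}

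\subsection{Representable sets}

A set of vectors is \emph{representable} if it is the set of derivable vectors of a state in some stratified system. The same word applies to sets of tuples of configurations, separately for each choice of states. Nonrecursive rules show that representable sets include the Presburger sets and are closed under finite unions, intersections, products and projections.

The step relation and its closure $\to^*$ are representable. For $\to^*$, add coordinates that remember the starting configuration along the path, and take the other arguments from the original system. By induction on $D$, it follows that
\[
W(D)=\{\val(D')\mid D\le D'\}
\]
is representable. Hence so is $P_D$.

\begin{corollary}\label{cor:rep}
Every representable set is a finite union of sets $c+P$, where $P$ is a monoid and $\overline P$ is polyhedral. In particular, a representable monoid generates a polyhedral closed cone. Every infinite sequence in a representable set has a subsequence $(z_n)$ such that $z_i+\Nat(z_j-z_i)$ is contained in the set for all $i<j$.
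\end{corollary}
\begin{proof}
Use that $\sqsubseteq$ is a well-quasi-order, together with Lemmas~\ref{lem:amalg} and~\ref{lem:poly} and Proposition~\ref{prop:tame}.
\end{proof}

\subsection{Attractors}

Fix a configuration $\tau\notin R$. The following notion is due to~\cite{BLS}. So is the plan of covering the interior of a cone first and its faces afterwards.

\begin{definition}[Attractor]
An \emph{attractor} is a semilinear set $A$ of configurations such that $\tau\notin A$, and every instance with all arguments in $R\cup A$ and at least one in $A$ has its result in $A$.
\end{definition}

The empty set is an attractor, and every attractor is closed under steps.

A monoid is \emph{saturated} if it has the form $M=\Lambda\cap C$, where $\Lambda$ is a subgroup of $\Zet^d$ and $C$ is a polyhedral cone of nonnegative vectors with the same span. The \emph{facet forms} of $C$ are integer linear forms, one for each facet, whose nonnegativity defines $C$ within its span. Write $x\le_My$ if $y-x\in M$. By Dickson's lemma, $\le_M$ is a well-quasi-order on any subset of a coset of $\Lambda$ on which the facet forms are bounded below. If such a subset is closed under adding $M$, it is semilinear, by Gordan's lemma. Given a component $\Sigma$, a \emph{sheet} is a set $s(x+\Lambda)$ with $s\in\Sigma$.

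The next lemma says that all points lying deep inside a cone can be added to an attractor, whether they are derivable or not.

\begin{lemma}\label{lem:deep}
Let $A$ be an attractor and $\Sigma$ a component. Let $P\subseteq\Nat^d$ be a monoid with $C=\overline P$ polyhedral, and let $\Lambda=P-P$. Let $X\subseteq R$ be representable and closed under steps, with $y+P\subseteq X$ for all $y\in X$ with state in $\Sigma$. Let $\Gamma$ be a finite set of sheets and $Y=(X\setminus A)\cap\bigcup\Gamma$. Assume that
\begin{enumerate}
\item $Y$ meets every sheet of $\Gamma$, and the facet forms of $C$ are bounded below on $Y$;
\item every step from $Y$ ends in $Y\cup A$;
\item the steps inside $Y$ connect the sheets of $\Gamma$ strongly.
\end{enumerate}
Let $Z_N$ be the set of points of $\bigcup\Gamma$ on which all facet forms are at least $N$. Then some attractor contains $A\cup Z_N$ for some $N$.
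\end{lemma}
\begin{proof}
Put $M=\Lambda\cap C$. For large $N$, every point of $Z_N$ is $\le_M$-above a point of $Y$, so it is a configuration. We first prove a transfer principle.
\begin{itemize}
\item[($*$)] If a representable set of tuples over $\bigcup\Gamma$ has no tuple with all entries in $X$, then for large $N$ it has no tuple with all entries in $Z_N$.
\end{itemize}
Otherwise Corollary~\ref{cor:rep} gives a ray of tuples in the set, each entry of which has the form $x+na$ with $a\in\Lambda\cap\ri C$. Write $x=f+p-p'$ with $f\in Y$ and $p,p'\in P$. For large $m$ we have $ma-p'\in\ri C$, so $t(ma-p')\in P$ for some $t\ge1$. Then both $tma-p'$ and $tma$ lie in $P$. Thus $x+na\in X$ for all positive multiples $n$ of $tm$. A common multiple for all entries gives a contradiction.

Let $L_N$ be the set of configurations reachable by steps from $Z_N$. By shifting, its part in $\Sigma$ is closed under adding $M$. Let $\Omega\supseteq Y$ be the set of configurations in $\bigcup\Gamma$ that obey the lower bounds in assumption~1. From $X\cap\bigcup\Gamma$ only $Y\cup A$ is reachable. So by ($*$), for large $N_0$ we have $L_{N_0}\subseteq\Omega\cup A$ and $\tau\notin L_{N_0}$. The set $L=L_{N_0}\cap\Omega$ is then semilinear. It remains to handle instances with several underivable arguments. For this we shrink $L$ by inequalities that the steps inside $Y$ preserve.

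A \emph{tour} is a cyclic sequence of steps inside $Y$ whose sheets match and which visits all of $\Gamma$. Let $E$ be the closed cone generated by $P$ and the displacements of tours. It has the same span as $C$. By Corollary~\ref{cor:rep}, the displacements of steps between two given sheets form a finite union of sets $c+P'$ with $\overline{P'}$ polyhedral. By assumption~3, $E$ is generated by $C$, these cones $\overline{P'}$, and the sums of the vectors $c$ along simple cycles. So $E$ is polyhedral.

Fix a sheet $\sigma_0$. For a facet form $\ell$ of $E$, let $\pi_\ell(\sigma)$ be the least value of $\ell$ on the displacement of a sequence of steps inside $Y$, with matching sheets, from $\sigma_0$ to $\sigma$. The minimum exists because a fixed sequence completes each of these to a tour. For $y\in\sigma$ put $\varphi_\ell(y)=\ell(y)-\pi_\ell(\sigma)$. No step inside $Y$ decreases $\varphi_\ell$. Let
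\[
B_N=\{y\in L\mid\varphi_\ell(y)\ge N\text{ for all facet forms }\ell\text{ of }E\}.
\]
We show that, if $N_0$ was chosen large enough, then
\begin{itemize}
\item[($**$)] for every $N'$ there is $N$ with $B_N\subseteq L_{N'}$.
\end{itemize}
For each face $G$ of $C$ that meets $\ri E$, pick a rational point of $G\cap\ri E$. It stays in $\ri E$ when a small multiple of a point of $P\cap\ri C$ is subtracted. Hence it has a multiple $b_G=a_G+\delta_G$, where $a_G\in P\cap\ri C$ and $\delta_G$ is zero or the displacement of a tour. Take $N_0$ so large that these finitely many tours can be applied from every point of $Z_{N_0}$, starting in the sheet of that point. For $x\in Z_{N_0}$ we then have $x+ta_G\to^*x+tb_G$, through the points $x+(t-j)a_G+jb_G$. For large $t$ the first point lies in $Z_{N'}$. By shifting, every $y\in L$ therefore satisfies $y+tb_G\in L_{N'}$ for large $t$.

Suppose that $y_n\in B_n\setminus L_{N'}$ for all $n$. Pass to a subsequence in one sheet on which each facet form of $C$ is constant or increases to infinity. Let $G$ be the face on which the constant forms vanish. For large $n$ we have $y_n-y_1\in G\cap\ri E$, so $b_G$ is defined. Choose $t$ with $y_1+tb_G\in L_{N'}$. For large $n$ we have $y_1+tb_G\le_My_n$, so $y_n\in L_{N'}$. This contradiction proves ($**$).

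Now consider an instance in which a nonempty set of \emph{designated} arguments lies in $L$ and the others lie in $R\cup A$. Let $y$ be the first designated argument and $y'$ the result. Call the instance \emph{good} if $y'\in A$, or if $y'\in L$ and $\varphi_\ell(y')\ge\varphi_\ell(y)$ for all $\ell$.

Suppose that all designated arguments are reachable from $X\cap\bigcup\Gamma$. Then they lie in $Y\cup A$. Either some argument is in $A$, and then so is the result, or the instance is a step from $y\in Y$. In both cases it is good. For each rule and each designated set, apply ($*$) to the tuples from which the designated arguments of an instance that is not good are reachable. We obtain $N'$ such that all instances with designated arguments in $L_{N'}$ are good.

Take $N$ as in ($**$). Designating the arguments that lie in $B_N$, we see that $A\cup B_N$ is an attractor. On the span of $C$, each $\ell$ is a nonzero nonnegative combination of the facet forms of $C$. So $B_N$ contains $Z_{N''}$ for large $N''$.
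\end{proof}

\subsection{Semilinear invariants}

\begin{proposition}\label{prop:inv}
Some attractor contains $R$.
\end{proposition}
\begin{proof}
For an attractor, consider the downward closure under $\le$ of the set of derivations with value outside it. Choose an attractor $A_0$ for which this closure is minimal, and suppose that it is nonempty.

There is $D_0$ with value outside $A_0$ such that
\[
\JJ=\{D\ge D_0\mid\val(D)\notin A_0\}
\]
is directed. Otherwise we could repeatedly choose two such derivations with no common upper bound, keep one and continue above the other, which contradicts well-quasi-ordering. Replacing $D_0$ by a member of $\JJ$ whose root component is as high as possible, we may assume that all root states in $\JJ$ lie in one component $\Sigma$. By minimality, no attractor $A\supseteq A_0$ contains $W(D)$ for any $D\in\JJ$. We shall contradict this. Below, all attractors contain $A_0$.

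Let $M$ be a saturated monoid. An \emph{$M$-family} assigns to each $D\in\JJ$ a representable set $X_D\subseteq W(D)$ that is closed under steps. We require that $X_D$ decreases as $D$ grows, and that $y+(P_D\cap M)\subseteq X_D$ for all $y\in X_D$ with state in $\Sigma$. By Lemma~\ref{lem:amalg}, the sets $W(D)$ form an $\Nat^d$-family. So the following claim suffices.

\medskip\noindent\emph{Claim.} Suppose that, in an $M$-family, $X_D\setminus A$ is contained in finitely many translates of $M$. Then $X_{D'}\subseteq A'$ for some $D'\ge D$ in $\JJ$ and some attractor $A'\supseteq A$.
\medskip

We use one observation twice.
\begin{itemize}
\item[($\dagger$)] For any well-quasi-order $\preceq$ on $X_D\setminus A$ there are a finite $F\subseteq X_D\setminus A$ and $D'\ge D$ in $\JJ$ such that every $y\in X_D\setminus A$ satisfies $f\preceq y$ and $y\in f+P_{D'}$ for some $f\in F$.
\end{itemize}
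To see this, choose for each $y$ a derivation above $D$; it belongs to $\JJ$. Take a finite basis for the product of $\sqsubseteq$ and $\preceq$, let $D'$ be above its derivations, and apply Lemma~\ref{lem:amalg}.

We prove the claim by induction on the dimension of $M$. Apply ($\dagger$) to $\le_M$ and put $P=P_{D'}\cap M$. The cone $C=\overline P$ is polyhedral by Corollary~\ref{cor:rep}. Let $\Lambda=P-P$ and $M'=\Lambda\cap C\subseteq M$, and rename $D'$ to $D$. Now $X_D$ is closed under adding $P$ in $\Sigma$. The set $X_D\setminus A$ meets finitely many sheets, and the facet forms of $C$ are bounded below on it. All this remains true when $D$ and $A$ grow.

For a sheet $\sigma$ and a set $S$ of facet forms, call $(\sigma,S)$ \emph{alive} if, for every $N$, some point of $(X_D\setminus A)\cap\sigma$ has all forms in $S$ at least $N$. Enlarge $D$ and $A$ so that the number of alive pairs is as small as possible. If $X_D\subseteq A$, we are done.

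Otherwise consider the sheets that meet $X_D\setminus A$, with edges given by the steps inside this set. Let $\Gamma$ be a strongly connected component with no outgoing edge, and let $\sigma\in\Gamma$. Take a maximal $S$ such that $(\sigma,S)$ is alive. By Lemma~\ref{lem:deep} and the choice of $A$, the set $S$ omits some facet form. Let $M''$ consist of the elements of $M'$ on which all forms outside $S$ vanish. It is saturated and has smaller dimension than $M$.

Let $\Psi$ be the set of configurations in $\sigma$ on which all forms in $S$ are at least $N$. By maximality of $S$, we can choose $N$ so that all other forms are bounded on $(X_D\setminus A)\cap\Psi$. For $D'\in\JJ$, let $X'_{D'}$ be the set reachable by steps from $X_{D'}\cap\Psi$. By shifting, this is an $M''$-family.

Write the complement of $A$ as a finite union of linear sets, and assign each of its points to one of them. Apply ($\dagger$) to the order in which $f\preceq y$ means that $f\le_{M'}y$, both are assigned to the same linear set, and $y-f$ is a sum of its periods. This gives $F$ and $D'$.

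Let $y\in X_{D'}\cap\Psi$ and $y\to^*y'\notin A$. Then $y'=f+p$ with $f\in F$ and $p\in P_{D'}\cap M'$, and $y'+np\notin A$ for all $n$. The point $y+np$ lies in $X_{D'}\cap\Psi$. It is outside $A$, since it reaches $y'+np$. So the forms outside $S$ vanish on $p$. We conclude that $X'_{D'}\setminus A\subseteq F+M''$.

By induction, $X'_{D''}\subseteq A''$ for some $D''\ge D'$ and $A''\supseteq A$. For $D''$ and $A''$ the pair $(\sigma,S)$ is not alive, which contradicts the choice of $D$ and $A$.
\end{proof}

\begin{theorem}\label{thm:systems}
It is decidable whether a given configuration of a stratified system is derivable.
\end{theorem}
\begin{proof}
Search in parallel for a derivation of $\tau$ and for a semilinear set that omits $\tau$ and is closed under all rules. The latter property is expressible in Presburger arithmetic. An attractor containing $R$ is such a set, so by Proposition~\ref{prop:inv} exactly one of the searches succeeds.
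\end{proof}

\section{Plan existence for conflict-free hierarchies}

We now translate conflict-free hierarchies into stratified systems. The translation passes through a class of grammars in which finite-state processes run alongside a context-free derivation. All constructions in this section are effective.

\subsection{Threaded grammars}

\begin{definition}[Threaded grammar]
A \emph{threaded grammar} has productions $A\to(B_1,\dots,B_m;K,K')$. Each \emph{entry} $B_i$ is a nonterminal or $\varepsilon$. The sets $K$ and $K'$ are regular sets of \emph{threads}, that is, of words $u_1|\cdots|u_m$ with each $u_i$ a terminal word. Given words $w_i$ derived from the $B_i$, one thread $u^0\in K$ and any number of threads $u^1,\dots,u^n\in K'$, the production derives all words $w'_1\cdots w'_m$ with
\[
w'_i\in w_i\shuffle u^0_i\shuffle\dots\shuffle u^n_i.
\]
\end{definition}

Intuitively, arbitrarily many threads started higher in a derivation pass through the part of the word that belongs to a nonterminal. Two passing fragments with the same first and last automaton states are interchangeable, so it is enough to count them. Counting the unfinished parts at a cut of a linear order by their types is also the bookkeeping used by Charatonik and Witkowski~\cite[Section~6]{CW}. Here each fragment has two cut ends.

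\begin{lemma}\label{lem:threaded}
It is decidable whether the language of a threaded grammar meets a regular set.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be an automaton for the regular set, and let $\mathcal K$ be the disjoint union of automata for all sets of threads. A \emph{piece} of type $(p,p')$ is a terminal word that $\mathcal K$ reads from $p$ to $p'$. For each nonterminal $A$, including $A=\varepsilon$, and all states $s,s'$ of $\mathcal A$, we take a state $A_{s,s'}$ with one coordinate per type. We want $A_{s,s'}(x)$ to be derivable exactly when a word of $A$ can be shuffled with a multiset of pieces, whose types are counted by $x$, into a word that $\mathcal A$ reads from $s$ to $s'$.

For a production and states $s_0,\dots,s_m$, take rules with arguments $(B_i)_{s_{i-1},s_i}(x_i)$ and result $A_{s_0,s_m}(x)$. They require that the pieces counted by $x_1,\dots,x_m$ can be partitioned into chains of two sorts.
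\begin{itemize}
\item An \emph{own} chain has one piece from each argument. Its types, joined by transitions on the separator, form an accepting path for $K$ or for $K'$. There is exactly one own chain for $K$.
\item A \emph{foreign} chain is a nonempty sequence of pieces, from arguments with increasing indices, of types $(p_0,p_1),\dots,(p_{l-1},p_l)$. It contributes one piece of type $(p_0,p_l)$ to $x$.
\end{itemize}
There are finitely many kinds of chain, so this condition is semilinear. It is closed under shifts, because a single piece is a foreign chain.

For $\varepsilon$, take argument-free rules for the empty multiset, for one empty piece and for one one-letter piece. Add rules $\varepsilon_{s,s'},\varepsilon_{s',s''}\to\varepsilon_{s,s''}$ that use only foreign chains.

The intended meaning follows by induction. In one direction we concatenate the words of the arguments and join the pieces along the chains. In the other we cut a shuffle, and the threads and pieces in it, at the borders between entries; for $\varepsilon$ we cut it into letters. It remains to ask whether $S_{s,s'}(0)$ is derivable for the start symbol $S$, an initial state $s$ and a final state $s'$. This is decidable by Theorem~\ref{thm:systems}.
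\end{proof}

\subsection{Closure properties}

A \emph{renaming} is a homomorphism that maps each letter to a letter or erases it. Let $\LL$ be the class of languages $h(L(G)\cap K)$, and let $\PP$ be the class of languages $h(K_0^{\shuffle}\cap K)$. Here $G$ is a threaded grammar, $K$ and $K_0$ are regular, and $h$ is a renaming. Both classes are closed under renamings and under intersection with regular sets. By Lemma~\ref{lem:threaded}, emptiness is decidable for $\LL$.

Suppose that the elements of a finite partial order are labelled with languages. Its \emph{composition} consists of the shuffles of one word for each element in which the letters of $t$ precede those of $t'$ whenever $t<t'$.

\begin{lemma}\label{lem:closure}\leavevmode
\begin{enumerate}
\item $\PP$ contains the regular languages and is closed under union and shuffle.
\item A threaded grammar that also has languages from $\LL$ as entries generates a language in $\LL$. In particular, $\LL$ is closed under union, concatenation and star.
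\item The shuffle of a language in $\LL$ with one in $\PP$ is in $\LL$. In particular, $\PP\subseteq\LL$.
\item A composition of regular languages is regular, and a composition of languages in $\PP$ is in $\PP$. A composition is in $\LL$ if the elements of some chain have languages in $\LL$ and all other elements have languages in $\PP$.
\end{enumerate}
\end{lemma}
\begin{proof}
We make alphabets disjoint and undo this by a renaming at the end. For (1), take the union of the two sets $K_0$, and the union or the shuffle of the two sets $K$. A regular language is obtained when $K_0$ is the alphabet.

For (2), replace an entry $h(L(G)\cap K)$ by a nonterminal that derives the words of $L(G)$ enclosed in fresh delimiters. In a derived word the delimited factors are disjoint, and the letters of $G$ in such a factor form one word of $L(G)$. A regular condition checks that each of these words is in $K$. Then apply $h$ and erase the delimiters.

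For (3), the production $S\to(L;\{\varepsilon\},K_0)$ generates $L\shuffle K_0^{\shuffle}$, and $K$ becomes a regular condition. For (4), concatenate the languages of the chain, shuffle with the others, and impose the order by a regular condition.
\end{proof}

\subsection{Tasks that are never enclosed}

If nothing has to wait for a compound task, its parent can start it and forget about it. Symmetrically, if the task has to wait for nothing, its parent only needs to collect it. This generalises the initial and final problems of~\cite{DB}.

\begin{lemma}\label{lem:open}
Consider a hierarchy whose occurrences are labelled with compound tasks or with regular languages of nonempty words. Suppose that in no decomposition of $X$ does a compound occurrence have both a predecessor and a successor. Then $L(X)\in\PP$.
\end{lemma}
\begin{proof}
The \emph{mode} of a compound occurrence is \emph{late} if it has a predecessor, \emph{early} if it has a successor, and \emph{free} otherwise. It is determined by the mode of the parent and the position in the method. The modes late and early are inherited by all compound descendants. A \emph{sort} is a pair of a task and a mode in which it occurs. The initial occurrence of $X$ is free and gets a separate sort $S_0$.

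For each sort $S$ and each method of its task, take the composition of the method in which every compound occurrence, of sort $S'$, is replaced by a letter $\mathsf{call}_{S'}$. Add a letter $\mathsf{root}_S$ at the end of each word if $S$ is early, and at the beginning otherwise. Let $K_0$ be the union of these regular sets. Let $K$ require that $\mathsf{root}_{S_0}$ occurs exactly once and that all other new letters come in adjacent pairs. These pairs are $\mathsf{root}_S\mathsf{call}_S$ for early $S$, and $\mathsf{call}_S\mathsf{root}_S$ otherwise. We claim that erasing the new letters from $K_0^{\shuffle}\cap K$ gives $L(X)$.

Take a word of $L(X)$ together with its decomposition. Insert the pair of a late occurrence just before its first letter, ancestors first. Insert the pair of an early occurrence just after its last letter, ancestors last. Between two consecutive letters, put early pairs before late ones. Put $\mathsf{root}_{S_0}$ and the pairs of free occurrences at the very beginning, ancestors first. The result is in $K_0^{\shuffle}\cap K$.

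Conversely, take a shuffle of words of $K_0$ that lies in $K$. Each of these words except the initial one has a unique parent, namely the word whose call is paired with its root. As in~\cite[Section~3]{CW}, the linear order excludes cycles. Indeed, the mode is constant along a cycle of parents, so the positions of the root letters would be strictly monotone around it. Hence the words form a decomposition tree of $X$. All letters below a late occurrence follow its call, and all letters below an early one precede its call. So the order constraints of all methods hold.
\end{proof}

\subsection{Languages of tasks}

\begin{proposition}\label{prop:languages}
In a conflict-free hierarchy, $L(X)\in\LL$ for every task $X$. If $X$ is light, then $L(X)\in\PP$. If $X$ is light and narrow, then $L(X)$ is regular.
\end{proposition}
\begin{proof}
We use induction on the classes $\Sigma$ of compound tasks that reach each other. The tasks of a class are all wide or all narrow, and all heavy or all light. In a method of a task in $\Sigma$, call an occurrence \emph{recursive} if its label is in $\Sigma$. A nonrecursive occurrence is \emph{floating} if it is incomparable with some recursive occurrence, and \emph{fixed} otherwise. Floating occurrences are light, since otherwise $\Sigma$ would be heavy too and we would have a conflict (C1).

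Any finite sequence of recursive occurrences can be placed on the path to the mark of a single loop. Up to reversing all orders and words, there are three cases.

\medskip\noindent\emph{Case 1: no recursive occurrence has a successor, and some method has two recursive occurrences.}
These two are incomparable, so $\Sigma$ is wide, and it is light by the absence of (C1). Every $X\in\Sigma$ has a loop with a second, unmarked occurrence of $X$. If a decomposition of $X$ had a wide occurrence with a predecessor and a successor, we would obtain a bracket by applying it there. So Lemma~\ref{lem:open} applies, once the narrow tasks are replaced by their regular languages.

\medskip\noindent\emph{Case 2: no recursive occurrence has a successor, and each method has at most one recursive occurrence.}
This includes nonrecursive classes. Give each fixed occurrence $t$ a private copy $\Delta_t$ of the actions and an end marker $\dashv_t$. Call these letters \emph{tagged}. For a method $m$, let $L_m$ be the composition of its fixed occurrences, where $t$ is labelled with the copy of its language followed by $\dashv_t$. Put
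\[
L_0=\Bigl(\bigcup_{m\text{ recursive}}L_m\Bigr)^*\cdot\bigcup_{m\text{ not recursive}}L_m,
\]
where $m$ ranges over the methods of $\Sigma$ and is called recursive if it has a recursive occurrence. The heavy occurrences of a method form a chain, so $L_0\in\LL$ by Lemma~\ref{lem:closure}.

Let $L_1$ be the language of $X$ after each fixed occurrence $t$ is relabelled with $\Delta_t^*\dashv_t$. We show $L_1\in\PP$ by Lemma~\ref{lem:open}, replacing narrow tasks at and below floating occurrences by their regular languages. Suppose that $a<w<b$ in a decomposition, with $w$ compound. Recursive occurrences have no successors. So $w$ is wide and lies at or below a floating occurrence of some method, whose recursive occurrence we call $x$. Then $w\parallel x$, and neither $a$ nor $b$ descends from $x$. Also $b\parallel x$, because $x$ has no successor and $b<x$ would give $w<x$. Decomposing $x$ anew so that it contains a marked $X$ yields a conflict (C2).

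In a word of $L_1$ the tagged letters come in consecutive groups, one for each method used that has fixed occurrences. A group ends as soon as all its end markers have appeared, and the same holds for the factors of $L_0$. Hence the tagged version of $L(X)$ consists of the words of $L_1$ whose tagged letters form a word of $L_0$. To express this, shuffle $L_1$ with a disjoint copy of $L_0$ and require that the tagged letters and their copies come in adjacent pairs. Thus $L(X)\in\LL$.

Suppose that $\Sigma$ is light. The fixed occurrences of recursive methods are then narrow, because three successive copies of a wide one would form a bracket. So the starred part of $L_0$ is regular, and both $L_0$ and $L(X)$ are in $\PP$. If $\Sigma$ is also narrow, there are no floating occurrences. Then $L_0$ and $L_1$ are regular, and $L(X)$ is a renaming of their intersection.

\medskip\noindent\emph{Case 3: some recursive occurrence has a predecessor and some has a successor.}
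Then $\Sigma$ is heavy, and the recursive occurrences of each method form a chain $x_1<\dots<x_r$, possibly empty. The following holds in a method, and also after its floating occurrences have been decomposed in any way.
\begin{itemize}
\item[($\ddagger$)] If $w$ is wide and $w\parallel x_i$, then every other occurrence comparable with $w$ is comparable with $x_i$.
\end{itemize}
Indeed, suppose that $a<w$ and $a\parallel x_i$. Use the method in a loop, below a recursive occurrence that has a successor $b$, and with the mark at or below $x_i$. Then $a<w<b$ is a conflict (C2). The case of an occurrence after $w$ is symmetric.

Let $t$ be wide and floating. By ($\ddagger$), in any decomposition of $t$ the wide occurrences are incomparable with all others. Decomposing just the wide tasks therefore leaves a disjoint union of the narrow parts of the methods used. Each narrow part has a regular language, and by Parikh's theorem~\cite{Par} the possible multisets of methods form a semilinear set. So the language of $t$ is a finite union of languages $K_t\shuffle(K'_t)^{\shuffle}$ with $K_t$ and $K'_t$ regular.

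Cut a word of a method before the first and after the last letter of each $x_i$. This gives $2r+1$ \emph{slots}: the \emph{windows} of $x_1,\dots,x_r$ and the $r+1$ \emph{gaps} around them. A \emph{layout} assigns an interval of slots to each occurrence, subject to three conditions.
\begin{itemize}
\item Each $x_i$ gets its window, and each fixed occurrence gets the gap in which it lies.
\item If $t<t'$, then the interval of $t$ ends no later than that of $t'$ begins.
\item If $t<t'$ and their intervals share a window, then both are narrow and floating.
\end{itemize}
Every word of the method has a layout, given by the slots of the first and last letters of each occurrence. The third condition holds by ($\ddagger$), since an occurrence other than $x_i$ with a letter in the window of $x_i$ is incomparable with $x_i$.

We make a production for each method, each layout, and each choice of a term $K_t\shuffle(K'_t)^{\shuffle}$ for the wide floating occurrences $t$. Letters that the production places in gaps are tagged with their occurrence. Letters that it places in windows are not tagged.
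\begin{itemize}
\item A window gives one entry, the task of $x_i$.
\item A gap gives three entries: a delimiter $\$$, the composition of the fixed occurrences in the gap, and another $\$$. The composition is in $\LL$ by Lemma~\ref{lem:closure}.
\item The mandatory thread is a shuffle of a word from the composition of the narrow floating occurrences with one word from each $K_t$.
\item An optional thread is a word of some $K'_t$.
\end{itemize}
Threads are cut into slots in any way that puts the letters of each occurrence within its interval. They put nothing in the delimiter entries. These sets of threads are regular.

The production enforces all order constraints of the method except those between two occurrences that meet in a gap. In a derived word, all tagged letters between two consecutive delimiters belong to one gap of one production, because the threads of outer productions are then in a window. So the remaining constraints form a regular condition: between consecutive delimiters, no letter tagged $t'$ precedes a letter tagged $t$ when $t<t'$. We impose it and erase delimiters and tags. By Lemma~\ref{lem:closure}, $L(X)\in\LL$.
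\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
For every hierarchy $H$, the problem $\HTN(H)$ is decidable if and only if $H$ is conflict-free. This condition can be checked in polynomial time, and a single algorithm decides plan existence for all problems with a conflict-free hierarchy.
\end{theorem}
\begin{proof}
If $H$ has a conflict, apply Theorem~\ref{thm:undec}. Otherwise all its refinements are conflict-free by Lemma~\ref{lem:check}, which also gives the polynomial test. For a problem with a conflict-free hierarchy, Proposition~\ref{prop:languages} computes a description in $\LL$ of the language of the initial task. Intersect it with the regular set of executable action sequences that achieve the goal. Emptiness of the result is decidable by Lemma~\ref{lem:threaded}.
\end{proof}

Thus the conflict-free hierarchies form the largest class that is closed under refinement and has decidable plan existence. This class contains the totally ordered, acyclic, regular, tail-recursive, one-hole-digging, initial and final hierarchies, and Example~\ref{ex} shows that it is larger than their union.

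The criterion is especially simple for restrictions that look at one method at a time. The \emph{shape} of a method is its partial order, with each occurrence marked only as primitive or compound.

\begin{corollary}\label{cor:shapes}
Let $\mathcal S$ be a set of shapes, at least one of which has no compound occurrence. Plan existence for hierarchies whose methods have shapes in $\mathcal S$ is decidable if and only if one of the following holds.
\begin{enumerate}
\item In every shape the compound occurrences are totally ordered.
\item In every shape the compound occurrences are minimal.
\item In every shape the compound occurrences are maximal.
\end{enumerate}
\end{corollary}
\begin{proof}
Under (1), no decomposition has two incomparable compound occurrences. Under (2) or (3), no loop has a bracket. In each case there is no conflict.

If all three conditions fail, choose a shape violating each of them and a shape without compound occurrences. Use them as the methods of a single task $X$. This task is heavy and has two incomparable occurrences in one method, which is a conflict (C1). Refinements use only the chosen shapes, so Theorem~\ref{thm:undec} applies.
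\end{proof}

\section{Conclusion}

Two patterns account for all undecidability that can be attributed to the hierarchy of an HTN problem. In their absence plan existence is decidable, and when only the shapes of methods are restricted there are exactly three maximal decidable classes. The classification also applies to function-free lifted problems, since grounding refines the hierarchy of task names.

The complexity of the conflict-free fragment remains open. It is Ackermann-hard by~\cite{DB}, and the enumeration in Theorem~\ref{thm:systems} gives no explicit upper bound. A natural next step is to classify the complexity of $\HTN(H)$ for each conflict-free $H$. Another is to add the state constraints of~\cite{EHN}, which require a condition to hold between two subtasks. They are not part of the formalism considered here, and our translation does not cover them.

\end{document}
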